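\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,mdframed}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.2em}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\title{Parity correction across tight cuts,\\ and Prize-Collecting TSP without loss in the penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The prize-collecting traveling salesperson problem (PCTSP) is now known to admit a $3/2$-approximation, but the factor $3/2$ is paid on the penalties as well as on the length.
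We ask whether it can be paid on the length alone.
We prove that it can for every solution $(x,y)$ of the natural relaxation whose fractional vertices form non-adjacent tight clusters, each with a common $y$-value.
For such a solution we sample a tour of expected length at most $\frac32c^\top x$ that visits each vertex $v$ with probability at least $y_v$.
The question remains open for general solutions.

Our main tool is a structural lemma on joins: for the purpose of parity correction, any tight set can be replaced by a star with three leaves.
It also strengthens Wolsey's analysis of the Christofides--Serdyukov algorithm for all points of the subtour polytope.
Given such a point $x$, an even vertex set $Q$, and a laminar family of tight cuts, $x/2$ dominates a convex combination of $Q$-joins that cross every cut of the family at most twice.
This statement is false without laminarity.
\end{abstract}

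\section{Introduction}

A salesperson who may decline customers has to decide whom to visit as well as in which order.
The standard model for this is the following.
We state it on a general graph, where a \emph{tour} is a closed walk through the root; for metric lengths, shortcutting turns a tour into a cycle.

\begin{mdframed}
\textbf{Prize-Collecting TSP (PCTSP):}
The input is a connected graph $G=(V,E)$ with lengths $c\in\mathbb{Q}^E_{\ge0}$, a root $r$, and penalties $\pi_v\ge0$.
Find a tour $W$ minimizing $c(W)+\pi(V\setminus V[W])$.
\end{mdframed}

We work with the cut relaxation
\begin{equation}\label{eq:LP}\tag{LP}
\begin{array}{rrcll}
\min & \multicolumn{4}{l}{c^\top x+\pi^\top(1-y)}\\
& x(\delta(S))&\ge&2y_v&\forall S\subseteq V\setminus\{r\},\ v\in S\\
& y_r&=&1\\
& \multicolumn{4}{l}{x\in\mathbb{R}^E_{\ge0},\quad y\in[0,1]^V.}
\end{array}
\end{equation}
When $y\equiv1$, Wolsey~\cite{Wol80} showed that the algorithm of Christofides~\cite{Chr76} and Serdyukov~\cite{Ser78} finds a tour of length at most $\frac32c^\top x$.
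For general $y$, the guarantee relative to~\eqref{eq:LP} went from $5/2$~\cite{BGSW93} to $2$~\cite{GW95} and, after~\cite{ABHK11}, to $1.915$~\cite{Goe09}.
Blauth and N\"agele~\cite{BN23} obtained $1.774$ by decomposing $x$ into trees and turning the trees into walks.
Further improvements to $1.599$~\cite{BKN24} and $1.556$~\cite{Li26a} followed.
Very recently, Alimi~\cite{Ali26} reached $3/2$, and slightly less with the help of~\cite{KKO22}.

One property of the $2$-approximation of Goemans and Williamson~\cite{GW95} is lost in all of these improvements.
Their algorithm is \emph{Lagrangian multiplier preserving} (LMP): it loses its factor on the length and nothing on the penalties.
This is the property on which algorithms for quota and latency problems are built~\cite{CRW04,Gar05,CGRT03}.
By LP duality, an LMP factor of $3/2$ relative to~\eqref{eq:LP} amounts to a positive answer to the following question.

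\begin{quote}
\emph{Given a feasible solution $(x,y)$ of~\eqref{eq:LP}, is there a random tour of expected length at most $\frac32c^\top x$ that visits every vertex $v$ with probability at least $y_v$?}
\end{quote}

\subsection{Our results and contributions}

We do not answer this question in general, and we do not improve the approximation ratio for general PCTSP.
We answer it for a class of solutions, and we prove a theorem on parity correction that holds for all points of the subtour polytope.

\begin{definition}
Let $(x,y)$ be feasible for~\eqref{eq:LP}, and let $V_1\coloneqq\{v\in V\colon y_v=1\}$.
The \emph{clusters} of $(x,y)$ are the connected components of the support graph of $x$ on $V\setminus V_1$.
The solution is \emph{clustered} if, for every cluster $K$, the vector $y$ has a constant value $\gamma_K$ on $K$ and $x(\delta(K))=2\gamma_K$.
\end{definition}

There is no restriction on the number of clusters, their sizes, their values $\gamma_K$, or the number of vertices to which they attach.
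The inside of a cluster can be an arbitrary scaled subtour point.
The configuration in~\cite[Figure~1]{BN23}, which shows that $x$ cannot be decomposed into walks without loss, is a cluster with $\gamma_K=1/2$.

\begin{theorem}\label{thm:lmp}
Given a clustered solution $(x,y)$ of~\eqref{eq:LP}, we can sample in polynomial time a tour $W$ with
\[
\Exp[c(W)]\le\tfrac32c^\top x\qquad\text{and}\qquad\Prob[v\in V[W]]\ge y_v\quad\text{for all }v\in V.
\]
\end{theorem}

The case $y\equiv1$ is Wolsey's bound.
Theorem~\ref{thm:lmp} gives LMP guarantees in two settings that can be recognized from the instance.
Call a vertex \emph{mandatory} if it is the root or has infinite penalty, and \emph{optional} otherwise.
A \emph{site} is a connected component of the subgraph of $G$ induced by the optional vertices.

\begin{corollary}\label{cor:lmp}
We can sample in polynomial time a tour whose expected objective value is at most $\frac32c(W^*)+\pi(V\setminus V[W^*])$ for
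\begin{enumerate}
\item every tour $W^*$, if no two optional vertices are adjacent in $G$;
\item every tour $W^*$ that serves each site completely in a single visit or avoids it, if $G$ is arbitrary.
\end{enumerate}
\end{corollary}

The difficulty in Theorem~\ref{thm:lmp} is that parity correction has to pass through a cluster with the right probability.
A decomposition of $x/2$ into joins controls only the expected number of crossings.
A cut of value $2$ may, for example, be crossed four times with probability $1/4$ and otherwise not at all.
Our second result shows that this can be avoided for a whole laminar family at once, whatever the parity requirements inside its sets.

Recall that a \emph{$Q$-join} is an edge set whose odd-degree vertices are exactly those in $Q$.
A set $S$ is \emph{$Q$-even} or \emph{$Q$-odd} according to the parity of $|S\cap Q|$, and it is \emph{tight} if $x(\delta(S))=2$.

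\begin{theorem}\label{thm:crossing}
Let $x\in[0,1]^E$ satisfy $x(\delta(U))\ge2$ for all $\emptyset\ne U\subsetneq V$.
Let $Q\subseteq V$ have even size, and let $\cL$ be a laminar family of tight sets.
We can compute in polynomial time a distribution over $Q$-joins $J$ such that
\begin{enumerate}
\item $\Prob[e\in J]\le x_e/2$ for all $e\in E$, with equality if $e\in\delta(S)$ for some $S\in\cL$; and
\item $|J\cap\delta(S)|\le2$ for all $S\in\cL$, with probability $1$.
\end{enumerate}
In particular, $J$ enters every $Q$-even set in $\cL$ with probability exactly $1/2$.
\end{theorem}

Laminarity cannot be dropped; see Remark~\ref{rem:mobius}.

Both theorems come from one lemma, which describes what the inside of a tight set looks like to a join.
The boundary edges can be sorted into three classes, none carrying more than half of the boundary value, so that a passage between different classes has an additive cost bound.
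On average, these bounds are paid for by $x/2$.
We find the classes from a point that acts as a median for the distances defined by a shortest join.

\subsection{Further related work}

Two recent results are closest to Theorem~\ref{thm:crossing}.
In proving that the integrality gap for Path TSP is $3/2$, Li~\cite[Lemma~5.1]{Li26b} shows that \emph{one} prescribed cut can be crossed with probability at least $1/2$.
His cut need not be tight, whereas we handle many tight cuts simultaneously.
Alimi~\cite[Theorem~6.1]{Ali26} controls crossings beyond the second for a laminar family and an arbitrary fractional join.
His sets must avoid $Q$ and be connected by edges of length zero.
We need neither assumption, but we use that $x$ has value at least $2$ on even cuts too.
Neither result implies Theorem~\ref{thm:crossing} directly, and Theorem~\ref{thm:crossing} does not subsume them.

The idea of letting parity correction collect prizes outside the tree is due to Alimi~\cite{Ali26}.
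Building a tour from pieces anchored at $V_1$, selected through a spanning tree on $V_1$, follows Blauth and N\"agele~\cite{BN23}.
Our median argument rests on Seb\H{o}'s structure theorem for distances in conservatively weighted graphs~\cite{Seb90}.
The splitting argument in Section~\ref{sec:passes} is a fractional variant of partition-constrained splitting off~\cite{BGJS99}; we include its short proof.

\subsection{Organization of the paper}

Section~\ref{sec:approach} states the key lemma, describes the rounding algorithm, and proves Theorem~\ref{thm:lmp} and Corollary~\ref{cor:lmp}.
Section~\ref{sec:crossing} derives Theorem~\ref{thm:crossing} from the same lemma.
The lemma is proved in Section~\ref{sec:median}, and Section~\ref{sec:passes} supplies a deferred sampling step.
Throughout, all input numbers are rational, parallel edges are allowed, and edges with $x_e=0$ are deleted.

\section{Our approach}\label{sec:approach}

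\subsection{Review of Wolsey's analysis}

We use two classical facts.
Suppose that $x\ge0$ has value at least $2$ on every cut.
Then $x$ has value at least $k$ across every partition into $k\ge2$ parts, and value at least $k-1$ across all such partitions suffices to dominate a convex combination of spanning trees.
Moreover, any $z\ge0$ with $z(\delta(U))\ge1$ for all $Q$-odd sets $U$ dominates a convex combination of $Q$-joins~\cite{EJ73}.
Both combinations can be computed in polynomial time; see~\cite{GLS88,Sch03}.
Taking $z=x/2$ and letting $Q$ be the set $\odd(T)$ of odd-degree vertices of a tree $T$ gives the factor $3/2$.

The second step breaks down in a cluster $K$, where cuts are only guaranteed to have value $2\gamma_K$.
We therefore treat the inside of each cluster separately.
This requires that the inside and the outside agree on the pairs of boundary edges used together.

\subsection{Replacing a tight set by a star}

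A \emph{port system} consists of a graph $H=(K,F)$, a vector $\xi\in\mathbb{Q}^F_{\ge0}$, and a finite set $P$ of \emph{ports}.
Each port $p$ has a position $\hat p\in K$ and a mass $m_p\in(0,1]$.
For $A\subseteq K$, let $m(A)$ be the total mass of the ports positioned in $A$.
We require
\begin{equation}\label{eq:ports}
m(K)=2\qquad\text{and}\qquad \xi(\delta_H(A))+m(A)\ge2\quad\text{for all }\emptyset\ne A\subseteq K.
\end{equation}
Applying~\eqref{eq:ports} to both sides of a cut shows that $H$ is connected.

Fix weights $w\in\mathbb{Q}^F_{\ge0}$ and an even set $Q\subseteq K$.
Let $\tau_0$ be the minimum weight of a $Q$-join in $H$.
For ports $p$ and $q$, let $\tau(p,q)$ be the minimum weight of a $(Q\sd\{\hat p\}\sd\{\hat q\})$-join in $H$.
These are the costs of correcting parity inside $K$ when no port is used and when $p$ and $q$ are used, respectively.

\begin{lemma}[Three-class lemma]\label{lem:classes}
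We can compute in polynomial time a partition of $P$ into three possibly empty \emph{classes} $P_1,P_2,P_3$, each of mass at most $1$, and numbers $\varphi_p$ with $|\varphi_p|\le w(F)$, such that
\begin{enumerate}
\item\label{it:pair} $\tau(p,q)\le\tau_0+\varphi_p+\varphi_q$ whenever $p$ and $q$ lie in different classes; and
\item\label{it:budget} $2\tau_0+\sum_{p\in P}m_p\varphi_p\le w^\top\xi$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:median}.
As a consequence, if $\{p,q\}$ is \emph{any} random pair from different classes that contains each port $e$ with probability $m_e$, then
\begin{equation}\label{eq:twojoins}
\tau_0+\Exp[\tau(p,q)]\le w^\top\xi.
\end{equation}

Having only three classes lets us enforce their correct use by parity alone.
Let $K\subseteq V$, and let $\delta(K)$ be partitioned into $P_1,P_2,P_3$ with $x(P_j)\le1$.
\emph{Replacing $K$ by a star} means the following.
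Delete $K$ and its inner edges, and add four vertices $h,k_1,k_2,k_3$.
Attach the edges of $P_j$ to $k_j$, keeping their $x$-values, and add an edge $hk_j$ of value $2-x(P_j)$.
All four new vertices are required to have odd degree.
We will use two observations.
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item\label{S1} Each $\{k_j\}$ is tight and odd. A join with exactly one edge at each $k_j$ has one or three edges at $h$. Hence it contains either no edge of $\delta(K)$ or exactly two, from different classes.
\item\label{S2} Moving $k_j$ to the side of a cut that contains $h$ does not increase the value of the cut, because $2-x(P_j)\ge x(P_j)$.
\end{enumerate}

\subsection{The rounding algorithm}

Let $(x,y)$ be clustered.
Clusters with $\gamma_K=0$ have no boundary edges, and we discard them.
For every other cluster $K$, all edges of $\delta(K)$ lead to $V_1$.
By splitting them into parallel copies, we may assume $x_e\le\gamma_K$ for $e\in\delta(K)$.
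Then $H=G[K]$, $\xi=x|_{E[K]}/\gamma_K$ and $P=\delta(K)$ with $m_e=x_e/\gamma_K$ form a port system.
Put $C_K\coloneqq c^\top\xi$.

By~\eqref{eq:ports}, $\xi$ has value at least $(2k-2)/2=k-1$ across any partition of $K$ into $k$ parts.
So a shortest spanning tree $T_K$ of $G[K]$ has length at most $C_K$.
Let $Q_K\coloneqq\odd(T_K)$.

A \emph{pass} through $K$ is a pair of edges of $\delta(K)$.
We also view it as an edge, possibly a loop, joining their ends in $V_1$.
The next lemma is proved in Section~\ref{sec:passes}.

\begin{lemma}\label{lem:passes}
Suppose that the ports of each cluster are partitioned into classes of mass at most $1$.
We can sample in polynomial time a set $B$ of passes and edges of $E[V_1]$ that connects $V_1$ and has the following properties.
\begin{enumerate}
\item $B$ contains at most one pass through each cluster, and its two ports lie in different classes.
\item Each port $e$ is used with probability exactly $x_e$, and each $e\in E[V_1]$ with probability at most $x_e$.
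\end{enumerate}
\end{lemma}

There are two ways to realize a pass whose ports are positioned at $a$ and $b$.
The \emph{full realization} is $T_K$ together with a shortest $(Q_K\sd\{a\}\sd\{b\})$-join.
For the \emph{half realization}, take an Euler tour of $T_K$ together with a shortest $Q_K$-join.
Cut it at $a$ and $b$ into two $a$-$b$ walks, one of which may be trivial, and choose one of them uniformly at random.
The half realization visits each vertex of $K$ with probability at least $1/2$.

\begin{mdframed}
\textbf{Algorithm 1: Rounding a clustered solution}
\begin{enumerate}[label=\arabic*.]
\item For each cluster $K$, compute classes by Lemma~\ref{lem:classes} with $w=c$ and $Q=Q_K$. Sample $B$ by Lemma~\ref{lem:passes}.
\item\label{st:reclass} If $B$ has a pass through $K$ with ports at $a$ and $b$, recompute the classes of $K$ with $Q=Q_K\sd\{a\}\sd\{b\}$.
\item\label{st:join} Replace every cluster by a star for its current classes, and let $x'$ be the resulting vector. Let $Q'$ consist of $\odd(B)\subseteq V_1$ and all star vertices. Sample a $Q'$-join $J$ with marginals at most $x'/2$.
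\item Take all edges of $G$ used by $B$ or $J$, with multiplicity. Inside each cluster $K$, add the following.
\begin{enumerate}[label=(\alph*)]
\item If both $B$ and $J$ pass through $K$, add $T_K$ and a shortest join in $G[K]$ that makes all degrees in $K$ even.
\item If only $B$ does, add the full realization with probability $1/(2-\gamma_K)$ and the half realization otherwise.
\item If only $J$ does, add the half realization.
\end{enumerate}
\item Return an Euler tour of the resulting multigraph.
\end{enumerate}
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:lmp}]
We first check that $J$ exists.
Each class has $x$-value at most $\gamma_K\le1$, so the stars are well defined.
Let $U$ be $Q'$-odd.
If $U$ and its complement both meet $V_1$, then~\ref{S2} bounds $x'(\delta(U))$ from below by the value of a cut of $G$ that separates $V_1$.
This value is at least $2$.

Otherwise we may assume $U\cap V_1=\emptyset$.
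Then $U$ meets some star in a set $A$ of odd size.
As distinct stars are not adjacent, $x'(\delta(U))\ge x'(\delta(A))$.
Up to symmetry, $A$ is one of $\{k_1\}$, $\{h\}$, $\{k_1,k_2,k_3\}$ and $\{h,k_1,k_2\}$.
The corresponding cut values are $2$, $6-2\gamma_K$, $6$ and $2+2\gamma_K-2x(P_3)$, all at least $2$.
Hence $x'/2$ dominates a convex combination of $Q'$-joins.

The join $J$ always has at least one edge at each $k_j$, and at most one in expectation.
So it has exactly one, and each port $e$ is used with probability exactly $x_e/2$.
By~\ref{S1}, for every outcome of $B$, the join passes through $K$ with probability $\gamma_K/2$, using ports from different classes.
Conditioned on passing, it uses port $e$ with probability $m_e$.

The final multigraph has even degrees.
It is connected because $B$ connects $V_1$, each realization connects its ports, and every port has an end in $V_1$.
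Its edges outside the clusters, ports included, have expected multiplicity at most $\frac32x_e$.

Now fix a cluster, and write $\gamma=\gamma_K$ and $C=C_K$.
The pass in $B$ exists with probability $\gamma$ and, conditioned on existing, uses port $e$ with probability $m_e$.
Let $\tau_0$ and $\tau$ refer to $Q_K$, and let $\psi$ be the expectation of $\tau(p,q)$ over this pass $\{p,q\}$.
By~\eqref{eq:twojoins},
\begin{equation}\label{eq:psi}
\tau_0+\psi\le C.
\end{equation}
Suppose that $B$ uses $\{p,q\}$ and that $J$ passes through $K$ too.
For the parity set of Step~2, the cost with no further port is $\tau(p,q)$.
So~\eqref{eq:twojoins}, applied to that set, bounds the expected length of the inner join by $C-\tau(p,q)$.

The probability that $J$ passes does not depend on $\{p,q\}$, so we obtain the following cases.
\[
\begin{array}{l|c|c|c}
&\text{probability}&\text{expected inner length}&\text{chance to visit }v\in K\\\hline
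\text{both pass}&\gamma^2/2&\le C+(C-\psi)&1\\
\text{only $B$, full}&\gamma/2&\le C+\psi&1\\
\text{only $B$, half}&\gamma(1-\gamma)/2&\le(C+\tau_0)/2&\ge1/2\\
\text{only $J$}&\gamma(1-\gamma)/2&\le(C+\tau_0)/2&\ge1/2
\end{array}
\]
Thus each $v\in K$ is visited with probability at least $\gamma^2/2+\gamma/2+\gamma(1-\gamma)/2=\gamma$.
Using~\eqref{eq:psi}, the expected length inside $K$ is at most
\[
\gamma C\Bigl(\gamma+\frac12+\frac{1-\gamma}2\Bigr)+\frac{\gamma(1-\gamma)}2(\tau_0+\psi)
\le\gamma C\Bigl(\gamma+\frac12+1-\gamma\Bigr)
=\frac32\sum_{e\in E[K]}c_ex_e.
\]
Summing over the clusters completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lmp}]
For~(i), solve~\eqref{eq:LP} with $y_v=1$ on mandatory vertices and objective $\frac32c^\top x+\pi^\top(1-y)$.
Consider a set that avoids $r$ and contains an optional vertex $v$.
If it contains a mandatory vertex, its cut has value at least $2$.
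Otherwise it is independent, and its cut has value at least $x(\delta(v))$.
So we may raise $y_v$ to $\min\{1,x(\delta(v))/2\}$, after which the solution is clustered.

For~(ii), add for each site $K$ a variable $\gamma_K$ and the constraints $x(\delta(K))=2\gamma_K$ and $y_v=\gamma_K$ for $v\in K$.
Every tour $W^*$ of the stated kind remains feasible.
If $0<\gamma_K<1$, then $K$ is connected in the support of $x$ by~\eqref{eq:ports}, so every feasible solution is clustered.

In both cases, apply Theorem~\ref{thm:lmp} to an optimal solution.
\end{proof}

\begin{remark}
The two parts of the hypothesis are used as follows.
Tightness and a common $y$-value make each cluster a port system.
Since every pass meets only one cluster, using each cluster at most once in $B$ is a partition matroid constraint.
For a general solution, a path between two vertices of $V_1$ can run through many fractional sets with different $y$-values.
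We do not know a lossless replacement for Lemma~\ref{lem:passes} in that situation.
\end{remark}

\section{Joins that cross tight cuts at most twice}\label{sec:crossing}

We prove Theorem~\ref{thm:crossing} through its weighted form.
Write $E_\cL\coloneqq\bigcup_{S\in\cL}\delta(S)$.

\begin{lemma}\label{lem:weighted}
Let $x\ge0$ have value at least $2$ on every cut, let $Q$ be even, and let $\cL$ be a laminar family of tight sets.
Assume that $x_e\le1$ on the boundary of every $Q$-even set in $\cL$.
Let $w\in\mathbb{Q}^E$ be nonnegative outside $E_\cL$.
We can compute in polynomial time a $Q$-join $J$ with $w(J)\le\frac12w^\top x$ and $|J\cap\delta(S)|\le2$ for all $S\in\cL$.
\end{lemma}

\begin{proof}
We use induction, first on the number of $Q$-even sets in $\cL$ and then on $|\cL|$.
If $\cL=\emptyset$, a minimum-weight $Q$-join works.

Suppose that some $S\in\cL$ is $Q$-odd.
Choose $M>\sum_e|w_e|(1+x_e/2)$, add $M$ to the weight of each edge of $\delta(S)$, and remove $S$ from $\cL$.
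The induction hypothesis yields a join $J$ with
\[
w(J)+M\bigl(|J\cap\delta(S)|-1\bigr)\le\tfrac12w^\top x.
\]
As $|J\cap\delta(S)|\ge1$, the choice of $M$ forces equality there, and $J$ is as required.

Otherwise all sets are $Q$-even.
Let $S$ be inclusion-wise minimal in $\cL$.
By laminarity, no edge of $E[S]$ lies in $E_\cL$, so $w$ is nonnegative on $E[S]$.
Apply Lemma~\ref{lem:classes} to $G[S]$ and $Q\cap S$, with $\xi=x|_{E[S]}$ and ports $e\in\delta(S)$ of mass $x_e$.
Replace $S$ by a star for the resulting classes, obtaining $x'$ and a parity set $Q'$.
Give the star edges weight $0$ and each port $e$ weight $w_e+\varphi_e$, and call the new weights $w'$.

Every cut still has value at least $2$.
Indeed, let $U$ be the side not containing $h$.
If $U\subseteq\{k_1,k_2,k_3\}$, the value is $2|U|$.
Otherwise~\ref{S2} bounds it from below by the value of a cut of $G$.

In $\cL$, replace $S$ by the three odd tight sets $\{k_j\}$, and substitute the star for $S$ in every larger set.
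The larger sets keep their boundaries and their parities.
So the induction hypothesis applies and gives a $Q'$-join $J'$ with exactly one edge at each $k_j$.
By~\ref{S1}, $J'$ uses no port or two ports from different classes.

Delete the star edges from $J'$ and add the corresponding minimum-weight join of $G[S]$.
The result is a $Q$-join $J$ that meets all crossing bounds.
By the two parts of Lemma~\ref{lem:classes},
\[
w(J)\le w'(J')+\tau_0\le\frac12\sum_{e\notin E[S]}w_ex_e+\frac12\sum_{e\in\delta(S)}x_e\varphi_e+\tau_0\le\frac12w^\top x.
\]
There are $O(|V|)$ steps.
Each adds a polynomial number of bits to the weights, so the running time is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossing}]
Let $\mathcal{J}$ be the set of $Q$-joins that cross each set of $\cL$ at most twice.
Part~(i) asks that
\[
x/2\in\operatorname{conv}\{\chi^J\colon J\in\mathcal{J}\}+\operatorname{cone}\{\chi^e\colon e\notin E_\cL\}.
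\]
If this failed, a separating hyperplane would give weights $w$, nonnegative outside $E_\cL$, with $w(J)>\frac12w^\top x$ for all $J\in\mathcal{J}$.
This contradicts Lemma~\ref{lem:weighted}.
Since that lemma is algorithmic, the ellipsoid method produces the distribution in polynomial time, as in~\cite{CV02}.
Finally, a $Q$-even set in $\cL$ is crossed zero or two times, and once in expectation.
\end{proof}

\begin{remark}\label{rem:mobius}
Theorem~\ref{thm:crossing} fails for the family of all tight cuts.
Take $k\ge5$ squares $a_ib_ib_i'a_i'$ with value $3/4$ on each edge.
For $i<k$, join consecutive squares by the \emph{link} $\{b_ia_{i+1},\,b_i'a_{i+1}'\}$.
Close the ring by the twisted link $\{b_ka_1',\,b_k'a_1\}$, and give all link edges value $1/2$.

This is a subtour point.
A cut that splits no square contains two links, and a cut that splits two squares has value at least $3$.
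A cut that splits exactly one square has value at least $3/2$ inside it and contains a link edge.

For $Q=V$, every join in a decomposition of $x/2$ is a perfect matching, and the marginals are exact.
A perfect matching has the same parity on all links.
If it had one edge in every link, it would enter and leave each square either at two primed or at two unprimed vertices, which the twist makes impossible.
So each link is used twice with probability $1/4$.
As $k\ge5$, some matching uses two links twice, and these two links form a tight cut.
\end{remark}

\section{From distances to the three classes}\label{sec:median}

In this section we prove Lemma~\ref{lem:classes}.

Contracting an edge of weight zero preserves~\eqref{eq:ports} and all minimum join weights, where the new vertex is put in the parity set if exactly one end was in it.
So we may assume $w>0$ and, after scaling, that all weights are even integers.
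Subdivide each edge $e$ into $w_e$ edges of weight $1$, each inheriting the value $\xi_e$.
The resulting graph $\widehat H$ is connected and bipartite, and the total $\xi$-value of its edges is $w^\top\xi$.
It is used only in the analysis.

Fix a minimum $Q$-join $J_0$ of $\widehat H$, so that $|J_0|=\tau_0$.
For an even vertex set $R$ of $\widehat H$, define
\[
d(R)\coloneqq\min\{|J|\colon J\text{ is a }(Q\sd R)\text{-join}\}-\tau_0,
\qquad d(a,b)\coloneqq d(\{a\}\sd\{b\}).
\]
Equivalently, $d(R)$ is the minimum signed weight of an $R$-join when edges of $J_0$ count $-1$ and all other edges count $+1$.
No cycle has negative signed weight, so $d(a,b)$ is the signed distance between $a$ and $b$.
Note that $\tau(p,q)=\tau_0+d(\hat p,\hat q)$.

We will choose a vertex $o$ and set $\varphi_p\coloneqq d(o,\hat p)$.
Part~\ref{it:pair} of the lemma is then a triangle inequality through $o$.
Signed distances do not satisfy the triangle inequality in general, and we have to choose $o$ so that the violations stay inside the classes.

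\subsection{Level sets}

Fix a vertex $a$.
For each integer $i<\max_vd(a,v)$, take the components of the subgraph induced by $\{v\colon d(a,v)\le i\}$.
Let $\cD_a$ be the family of all these components.

\begin{theorem}[Seb\H{o}~\cite{Seb90}]\label{thm:sebo}
For every edge $uv$ of $\widehat H$ we have $|d(a,u)-d(a,v)|=1$.
For every $D\in\cD_a$, the cut $\delta(D)$ contains no edge of $J_0$ if $a\in D$, and exactly one edge of $J_0$ if $a\notin D$.
\end{theorem}

By the first statement, the cuts $\delta(D)$ with $D\in\cD_a$ partition the edges of $\widehat H$.
Put $\sigma(D)=1$ if $a\in D$ and $\sigma(D)=-1$ otherwise.
An $R$-join has signed weight at least $\sigma(D)$ on $\delta(D)$ if $|D\cap R|$ is odd, and at least $0$ if it is even.
Hence
\begin{equation}\label{eq:lower}
d(R)\ge N_a(R)\coloneqq\sum_{D\in\cD_a\colon|D\cap R|\text{ odd}}\sigma(D).
\end{equation}
A vertex $v$ lies in exactly one member of $\cD_a$ at each level from $d(a,v)$ on.
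So $a$ lies in $d(a,v)$ more members than $v$ does, that is,
\begin{equation}\label{eq:equal}
d(a,v)=N_a(\{a\}\sd\{v\}).
\end{equation}

Let $O$ consist of the vertices of $K$ and the ends of the edges of $J_0$.
Any vertex of $O$ gives part~\ref{it:budget} of the lemma.

\begin{claim}\label{cl:budget}
For every $o\in O$ we have $2\tau_0+\sum_{p\in P}m_p\,d(o,\hat p)\le w^\top\xi$.
\end{claim}

\begin{proof}
Every $D\in\cD_o$ contains a vertex of $K$.
If $o\notin D$, this holds because $D$ is $Q$-odd by Theorem~\ref{thm:sebo}.
If $o\in D\setminus K$, then $o$ lies on a subdivided edge that is contained in $J_0$.
No edge of $J_0$ leaves $D$, so $D$ contains the ends of that edge.

Therefore $\xi(\delta(D))\ge2-m(D)$ by~\eqref{eq:ports}, where $m(D)\coloneqq m(D\cap K)$.
Exactly $\tau_0$ members of $\cD_o$ avoid $o$, so
\[
w^\top\xi=\sum_{D\in\cD_o}\xi(\delta(D))\ge2\tau_0+\sum_{D\ni o}\bigl(2-m(D)\bigr)-\sum_{D\not\ni o}m(D).
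\]
By~\eqref{eq:equal}, the difference of the last two sums is $\sum_pm_p\,d(o,\hat p)$.
\end{proof}

\subsection{Finding a median}

Say that vertices $a$ and $b$, possibly equal, \emph{conflict at $o$} if $d(a,b)>d(a,o)+d(o,b)$.
Let $D_a(o)$ be the component containing $o$ of the subgraph induced by $\{v\colon d(a,v)\le d(a,o)\}$.
Every member of $\cD_a$ that contains $o$ contains $D_a(o)$.

\begin{claim}\label{cl:conflict}
If $a$ and $b$ conflict at $o$, then $D_a(o)=D_b(o)$, and this set contains neither $a$ nor $b$.
\end{claim}

\begin{proof}
By~\eqref{eq:lower} and~\eqref{eq:equal},
\[
0>d(a,o)+d(o,b)-d(a,b)\ge2\sum_D\sigma(D),
\]
where the sum is over the sets $D\in\cD_a$ that separate $o$ from both $a$ and $b$.
So one of these sets has $\sigma(D)=-1$.
It contains $o$ and avoids $a$ and $b$.
Hence $a,b\notin D_a(o)$.

It remains to treat $a\ne b$, and by symmetry it suffices to show $D_a(o)\subseteq D_b(o)$.
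Let $v\in D_a(o)\setminus\{o\}$ and $t\coloneqq d(a,o)-d(a,v)\ge0$.
The vertices $a,b,o,v$ are distinct.
Exactly $t$ members of $\cD_a$ separate $o$ from $v$, namely those containing $v$ at the levels $d(a,v),\dots,d(a,o)-1$.
They lie inside $D_a(o)$, so they avoid $a$ and $b$.
Thus~\eqref{eq:lower} and~\eqref{eq:equal} give
\begin{equation}\label{eq:two}
d(o,v)\ge-t\qquad\text{and}\qquad d(\{a,b,o,v\})\ge d(a,b)-t.
\end{equation}

Take minimum joins for $Q\sd\{b,o\}$ and $Q\sd\{a,v\}$.
Their symmetric difference is an $\{a,b,o,v\}$-join, so it contains a path from $v$ to one of $o$, $b$ and $a$.
Exchanging the edges of this path between the two joins preserves their total size.
Consequently, one of the three numbers
\[
d(b,v)+d(a,o),\qquad d(o,v)+d(a,b),\qquad d(\{a,b,o,v\})+d(\emptyset)
\]
is at most $d(b,o)+d(a,v)=d(b,o)+d(a,o)-t$.
By~\eqref{eq:two}, the second and third numbers are at least $d(a,b)-t$, which is too large because $a$ and $b$ conflict.
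So the first one satisfies the bound, and $d(b,v)\le d(b,o)$.

This holds for all $v$ in the connected set $D_a(o)$, which contains $o$.
Hence $D_a(o)\subseteq D_b(o)$.
\end{proof}

For a vertex $o$ and a vertex set $D$, let
\[
P(o,D)\coloneqq\{p\in P\colon D_{\hat p}(o)=D\text{ and }\hat p\notin D\}.
\]
For fixed $o$ these sets are disjoint.
By Claim~\ref{cl:conflict}, two ports whose positions conflict at $o$ belong to the same one.

\begin{claim}\label{cl:median}
There is a vertex $o\in O$ such that every set $P(o,D)$ has mass at most $1$.
\end{claim}

\begin{proof}
Suppose not.
Then each $o\in O$ has a set $D(o)$ for which $P(o,D(o))$ has mass greater than $1$.
Choose $o$ with $|D(o)|$ maximum.
For any $p\in P(o,D(o))$, the set $D(o)$ is a member of $\cD_{\hat p}$ that avoids $\hat p$.
By Theorem~\ref{thm:sebo}, exactly one edge of $J_0$ leaves it.
Let $o'\in O$ be the end of this edge outside $D(o)$.

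The total mass is $2$, so $P(o,D(o))$ and $P(o',D(o'))$ have a common port $p$.
The vertex $o'$ is adjacent to $D_{\hat p}(o)$ and lies outside it, so $d(\hat p,o')>d(\hat p,o)$.
Therefore $D(o')=D_{\hat p}(o')\supseteq D(o)\cup\{o'\}$, contradicting the choice of $o$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:classes}]
For $o\in O$, form the \emph{conflict graph} on $P$, in which two distinct ports are adjacent if their positions conflict at $o$.
For the vertex of Claim~\ref{cl:median}, every component is a single port or lies in some $P(o,D)$.
So there is an $o\in O$ for which all components have mass at most $1$.
Fix any such $o$, and put $\varphi_p\coloneqq d(o,\hat p)$.

Start with the components as classes.
As long as there are at least four, merge the two lightest, whose total mass is at most $1$.
Ports in different classes do not conflict, which is~\ref{it:pair}.
Claim~\ref{cl:budget} gives~\ref{it:budget}.
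Clearly $|\varphi_p|\le w(F)$.

To find $o$ in polynomial time, consider the interior point at distance $t$ from $u$ on a subdivided edge $e=uv$.
A join in which this point has odd degree uses exactly one of the two parts of $e$.
Hence $d(o,\hat p)$ is the minimum of at most two linear functions of $t$, which are obtained from join computations in $H-e$.
The conflict graph therefore changes at only $O(|P|^2)$ computable values of $t$.
It suffices to test the vertices of $K$ and, on each edge used by $J_0$, the integer points next to these values and to the two ends.
\end{proof}

\section{Sampling passes}\label{sec:passes}

\begin{proof}[Proof of Lemma~\ref{lem:passes}]
We first assign weights to the passes whose ports lie in different classes.
We require that the passes containing a port $e$ have total weight $x_e$.
We also require that these weights, together with $x|_{E[V_1]}$, form a vector $z$ with value at least $2$ on every cut of $V_1$.
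These are linear conditions that can be separated by minimum cut computations, so it suffices to prove that they are feasible.

Process the clusters one at a time, starting from $z=x|_{E[V_1]}$.
Writing $x(X,K)$ for the value of the edges between $X$ and $K$, we maintain
\begin{equation}\label{eq:invariant}
z(\delta(X))+\sum_{K\text{ unprocessed}}\min\{x(X,K),\,x(V_1\setminus X,K)\}\ge2\qquad\text{for all }\emptyset\ne X\subsetneq V_1.
\end{equation}
Initially the left side is the value of a cut of $G$ that separates $V_1$, so~\eqref{eq:invariant} holds.

Let $K$ be the next cluster, and let $\rho(X)$ be the left side of~\eqref{eq:invariant} without the term for $K$.
The function $\rho$ is symmetric and submodular.
Consider nonnegative weights $\eta$ on the passes through $K$ that join different classes.
Let $\mu_e$ be $x_e$ minus the weight of the passes containing $e$, and let $\mu(X)$ be the sum of $\mu_e$ over the ports with an end in $X$.
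We impose $\mu\ge0$ and the following conditions.
\begin{enumerate}[label=(\alph*)]
\item $g(X)\coloneqq\rho(X)+\eta(\delta(X))+\mu(X)\ge2$ for all $\emptyset\ne X\subsetneq V_1$.
\item No class carries more than half of the total $\mu(V_1)$.
\end{enumerate}
The vector $\eta=0$ qualifies.
Choose $\eta$ in this polytope with $\mu(V_1)$ minimum, and suppose that $\mu(V_1)>0$.

Let $P_1$ be a class with the largest $\mu$-value.
Take any ports $e\in P_1$ and $f\notin P_1$ with $\mu_e,\mu_f>0$; such ports exist by~(b).
A small increase of $\eta$ on $\{e,f\}$ preserves~(b).
Indeed, if another class carries exactly half, then it and $P_1$ carry everything, so it contains $f$.
The increase lowers $g(X)$ only if $X$ contains the $V_1$-ends of both $e$ and $f$.
By minimality, one such set is \emph{critical}, meaning $g(X)=2$.

Symmetry and submodularity of $\rho+\eta(\delta(\cdot))$ give
\[
g(X)+g(Y)\ge g(X\setminus Y)+g(Y\setminus X)+2\mu(X\cap Y).
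\]
So two critical sets with $\mu(X\cap Y)>0$ are nested.
Hence each port with positive $\mu$-value has its end in a unique maximal critical set.
This set is the same for $e$ and $f$.
As $e$ and $f$ were arbitrary, one critical set $X$ has $\mu(X)=\mu(V_1)$.
But then $g(V_1\setminus X)=2-\mu(V_1)<2$, contradicting~(a).
Thus $\mu=0$, and adding $\eta$ to $z$ restores~\eqref{eq:invariant}.

Once all clusters are processed, $z$ dominates a point $z'$ of the spanning tree polytope on $V_1$.
The passes through $K$ have total $z$-weight $\gamma_K<1$; let $\gamma_K'\le\gamma_K$ be their total $z'$-weight.
So $z'$ also lies in the polytope of the partition matroid that allows one pass per cluster.
By Edmonds' matroid intersection theorem (see~\cite{Sch03}), $z'$ is a convex combination of spanning trees with at most one pass per cluster.
Such a combination can be computed in polynomial time.

Sample a tree from it.
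For each cluster $K$ through which the tree has no pass, add at most one, choosing pass $s$ with probability $(z_s-z_s')/(1-\gamma_K')$.
These probabilities sum to less than $1$.
In the resulting set $B$, every pass $s$ appears with probability exactly $z_s$, so every port $e$ is used with probability exactly $x_e$.
Each edge $e\in E[V_1]$ appears with probability $z_e'\le x_e$.
\end{proof}

\end{document}
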